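\documentclass[11pt]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title[A $5$-Engel algebra of triangular matrices]{A $5$-Engel algebra of $3\times 3$ triangular matrices whose unit group is not $5$-Engel}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Deryabina and Krasilnikov proved that over every field of characteristic $\ne 2,3$ there is a unital associative algebra, generated by two nilpotent elements, which is $5$-Engel as a Lie algebra although its group of units is not $5$-Engel. In this note we give a short proof of their theorem, using two triangular $3\times 3$ matrices over a commutative ring. The proof also covers characteristic $2$.
\end{abstract}

\maketitle

\section{Introduction}

A unital associative ring $R$ gives rise to a Lie ring $[R]$, with bracket $[u,v]=uv-vu$, and to a group of units $U(R)$, with commutator $(g,h)=g^{-1}h^{-1}gh$. Some commutator identities pass from the first to the second. For example, by a theorem of Gupta and Levin \cite{GL}, nilpotency of class at most $c$ does so.

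Write $[u,{}_{(n)}v]=[\dots[[u,v],v],\dots,v]$, where $v$ occurs $n$ times, and define $(g,{}_{(n)}h)$ in the same way. A Lie ring or a group is called \textit{$n$-Engel} if all its commutators of this form are trivial. Riley and Wilson \cite{RW} and Amberg and Sysak \cite{AS} showed that the $n$-Engel identity in $[R]$ implies an $m$-Engel identity in $U(R)$, with $m$ depending only on $n$. Deryabina and Krasilnikov discovered that one cannot always take $m=n$. In characteristic $\ne 2,3$, the following is their result \cite[Theorem 1.1]{DK}.

\begin{theorem}
\label{main1}
Over every field $F$ of characteristic $\ne 3$ there exists a unital associative algebra $R$, generated as a unital $F$-algebra by two nilpotent elements, for which $[R]$ is $5$-Engel and $U(R)$ is not.
\end{theorem}

The only earlier proof we know of is the original one. There the algebra is given by generators and relations, and $[u,{}_{(5)}v]$ is expanded into twenty multihomogeneous components. Nine of these vanish because of their degrees, and the other eleven are handled by commutator calculations. We use a different algebra, in which both Engel words can be written in closed form. What remains is to see that one binary form of degree $5$ is not a linear combination of six others.

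\medskip
In the commutative polynomial ring $F[x,y]$, put
\[
p(x,y)=\sum_{i=0}^{4}x^i(x+y)^{4-i}=\frac{(x+y)^5-x^5}{y}
=5x^4+10x^3y+10x^2y^2+5xy^3+y^4,
\]
and let $I$ be the ideal with the generators
\begin{itemize}
\item[i)] $x^iy^j$, where $i+j=6$;
\item[ii)] $x^5$ and $y^5$;
\item[iii)] $p(x,y)$ and $p(y,x)$.
\end{itemize}
Let $K=F[x,y]/I$, $s=x+I$ and $t=y+I$. Consider the matrices
\[
a=\begin{pmatrix}0&1&0\\0&0&1\\0&0&0\end{pmatrix},
\qquad
b=\begin{pmatrix}-s&0&0\\0&0&0\\0&0&t\end{pmatrix}
\]
over $K$, and let $R$ be the unital $F$-algebra that they generate.

\begin{theorem}
\label{main2}
The Lie algebra $[R]$ is $5$-Engel. If the characteristic of $F$ is not $3$, then $(1+a,{}_{(5)}\,1+b)\ne 1$ in $U(R)$.
\end{theorem}

Since $a^3=b^5=0$, Theorem \ref{main2} implies Theorem \ref{main1}.

As in \cite{DK}, there is a version without unity. Let $B$ be the non-unital $F$-algebra generated by $a$ and $b$. A word of length $8$ in $a,b$ has at least three letters $a$ or at least six letters $b$, so $B^8=0$. The adjoint group $B^\circ$, that is, $B$ with the operation $u\circ v=u+v+uv$, is isomorphic to $1+B$ via $u\mapsto 1+u$. In characteristic $0$, the group $[B]^*$ defined on $B$ by the Baker--Campbell--Hausdorff product $u*v=\log(e^ue^v)$ is isomorphic to $1+B$ via $u\mapsto e^u$. This gives the following.

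\begin{corollary}
In characteristic $\ne 3$, the Lie algebra $[B]$ is $5$-Engel and the group $B^\circ$ is not. In characteristic $0$, the group $[B]^*$ is not $5$-Engel either.
\end{corollary}

\noindent\textbf{Remarks.}
1. We owe to \cite{DK} the choice of $1+a$ and $1+b$ as test elements, and the idea of looking for the obstruction in degree $2$ in $a$ and degree $5$ in $b$. Representing an algebra modulo a product of ideals by triangular matrices is a classical technique; see Lewin \cite{L}. Formula (\ref{group}) below and the divisibility of $\operatorname{ad}f(c)$ by $\operatorname{ad}c$ are standard. No result of the cited papers is used in the proof, and neither are the next two remarks.

2. The construction extends to every $n\ge 5$. Take $p=((x+y)^n-x^n)/y$, use degree $n+1$ in i), and use $x^n,y^n$ in ii). The argument of Section 2 shows that $[R]$ is $n$-Engel (Case 2 needs $2(n-2)\ge n+1$), and that $(1+a,{}_{(n)}\,1+b)=1-t(s+t)^{n-1}e_{13}$. In the last step one takes
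\[
\lambda\Big(\sum_i c_ix^{n-i}y^i\Big)
=\Big(\binom n3-n\Big)(c_1-c_{n-1})-\Big(\binom n2-1\Big)(c_2-c_{n-2}).
\]
For $1\le i\le n-1$, the coefficients $c_i$ of $xp$, $yp$ and $y(x+y)^{n-1}$ are $\binom n{i+1}$, $\binom ni$ and $\binom{n-1}{i-1}$. The values of $\lambda$ on these forms are therefore $0$, $0$ and $(n+1)(n-2)(n-3)(n-4)/12$. Thus $U(R)$ is not $n$-Engel whenever the last integer is non-zero in $F$, and in particular in characteristic $0$.

3. It is noted in \cite{DK} that $F$ may be a unital commutative ring in which $6\ne0$. Here $3\ne 0$ suffices. We use that $F$ is a field only to invert the linear coefficient of $f$ in Case 1 of Section 2. Over a ring, replace this coefficient by an indeterminate $\xi$ and apply Case 1 over $F[\xi,\xi^{-1}]$. The resulting equality $[u,{}_{(5)}v]=0$ is polynomial in $\xi$, so $\xi$ can then be given any value in $F$.

\section{Proof of Theorem \ref{main2}}

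Let $M$ be the ideal of $K$ generated by $s$ and $t$. By the definition of $I$,
\begin{equation}
\label{relations}
M^6=0,\qquad s^5=t^5=p(s,t)=p(t,s)=0,\qquad (s+t)^5=s^5+t\,p(s,t)=0.
\end{equation}
Let $N$ be the set of all strictly upper triangular $3\times 3$ matrices over $K$. Using the matrix units $e_{ij}$, we write its elements as
\[
\langle\alpha,\beta,\gamma\rangle=\alpha e_{12}+\beta e_{23}+\gamma e_{13}
\qquad(\alpha,\beta,\gamma\in K).
\]
Then $S=F[b]+N$ is an $F$-algebra containing $R$, and $N$ is an ideal of $S$ with $N^3=0$. For $u=\langle\alpha,\beta,\gamma\rangle$ and $w=\langle\alpha',\beta',\gamma'\rangle$, matrix multiplication gives
\begin{equation}
\label{bracket}
[u,b+w]=\langle s\alpha,\ t\beta,\ (s+t)\gamma+\alpha\beta'-\alpha'\beta\rangle .
\end{equation}

We first prove that $[S]$ is $5$-Engel, beginning with a special case.

\begin{lemma}
\label{lem}
If $c\in b+N$, then $[u,{}_{(5)}c]=0$ for all $u\in S$.
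\end{lemma}

\begin{proof}
Since $c\equiv b\pmod N$, we have $S=F[c]+N$. The elements of $F[c]$ commute with $c$, so we may assume that $u=\langle\alpha,\beta,\gamma\rangle\in N$. Let $c=b+\langle\alpha',\beta',\gamma'\rangle$. By (\ref{bracket}), $[u,{}_{(i)}c]=\langle s^i\alpha,t^i\beta,\gamma_i\rangle$, where $\gamma_0=\gamma$ and $\gamma_{i+1}=(s+t)\gamma_i+s^i\alpha\beta'-t^i\alpha'\beta$. Hence
\[
[u,{}_{(5)}c]=\langle s^5\alpha,\ t^5\beta,\ (s+t)^5\gamma+p(s,t)\alpha\beta'-p(t,s)\alpha'\beta\rangle ,
\]
which is zero by (\ref{relations}).
\end{proof}

Now let $u,v\in S$ be arbitrary. Write $v=f(b)+w$ with $f\in F[z]$ and $w\in N$. Scalars are central, so we may assume that $f(0)=0$. Then $v^5\in N$, and so $v$ is nilpotent.

\smallskip
\textit{Case 1: the coefficient of $z$ in $f$ is non-zero.} Then $f$ has an inverse $g\in zF[[z]]$ under composition. As $v$ is nilpotent, $c=g(v)$ is a well-defined element of $S$. It satisfies
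\[
v=f(c),\qquad c\equiv g(f(b))=b\pmod N.
\]
Let $r$ and $\ell$ be the operators of right and left multiplication by $c$ on $S$. They commute, and $(r-\ell)^5=0$ by Lemma \ref{lem}. The operator $u\mapsto[u,v]$ equals $f(r)-f(\ell)$, which is a multiple of $r-\ell$ in the commutative ring $F[r,\ell]$. Hence $[u,{}_{(5)}v]=0$.

\smallskip
\textit{Case 2: $f$ is divisible by $z^2$.} Then the entries of $f(b)$ lie in $M^2$. Expand $[u,{}_{(5)}v]$ into products, each consisting of $u$ and five factors equal to $f(b)$ or $w$. A product with at least three factors $w$ lies in $N^3=0$. Any other product has at least three factors $f(b)$, so its entries lie in $M^6=0$. Again $[u,{}_{(5)}v]=0$.

\smallskip
Thus $[S]$ is $5$-Engel, and so is its subalgebra $[R]$.

\medskip
We turn to the group commutator. Any two units $g,h$ satisfy
\begin{equation}
\label{group}
(g,h)=1+g^{-1}h^{-1}[g,h].
\end{equation}
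Therefore $(1+a,{}_{(k)}\,1+b)=1+a_k$, where
\[
a_0=a,\qquad a_{k+1}=(1+a_k)^{-1}(1+b)^{-1}[a_k,b]\in N.
\]
We claim that for all $k\ge1$, entry by entry,
\begin{equation}
\label{leading}
a_k\equiv\langle s^k,\ t^k,\ -t(s+t)^{k-1}\rangle \pmod{M^{k+1}}.
\end{equation}
Since $[a,b]=\langle s,t,0\rangle$ and $(1+b)^{-1}\equiv1\pmod M$, we have
\[
a_1\equiv(1-a+a^2)\langle s,t,0\rangle=\langle s,t,-t\rangle\pmod{M^2}.
\]
Suppose that (\ref{leading}) holds for some $k\ge1$. Then $(1+a_k)^{-1}(1+b)^{-1}\equiv1\pmod M$, and the entries of $[a_k,b]$ lie in $M^{k+1}$. So $a_{k+1}\equiv[a_k,b]\pmod{M^{k+2}}$, and (\ref{bracket}) with $w=0$ gives (\ref{leading}) for $k+1$. This proves the claim. Taking $k=5$ and using (\ref{relations}), we obtain
\[
(1+a,{}_{(5)}\,1+b)=1-t(s+t)^4e_{13}.
\]

It remains to show that $y(x+y)^4\notin I$. The ideal $I$ is homogeneous. Its component of degree $5$ is spanned by $x^5$, $xp(x,y)$, $yp(x,y)$ and the three forms obtained from these by interchanging $x$ and $y$. Define a linear functional on the forms of degree $5$ by
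\[
\lambda\Big(\sum_{i=0}^5c_ix^{5-i}y^i\Big)=5(c_1-c_4)-9(c_2-c_3).
\]
It takes the following values:
\[
\begin{array}{c|cccccc|c}
 & c_0&c_1&c_2&c_3&c_4&c_5&\lambda\\ \hline
x^5       &1&0&0&0&0&0&0\\
xp(x,y)   &5&10&10&5&1&0&0\\
yp(x,y)   &0&5&10&10&5&1&0\\
y(x+y)^4  &0&1&4&6&4&1&3
\end{array}
\]
Interchanging $x$ and $y$ only changes the sign of $\lambda$, so $\lambda$ vanishes on every form of degree $5$ in $I$. If $3\ne0$ in $F$, it follows that $y(x+y)^4\notin I$, and hence $(1+a,{}_{(5)}\,1+b)\ne1$. This proves Theorem \ref{main2}. \qed

\end{document}
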